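\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\om}{\omega}
\newcommand{\G}{{\cal G}}

\begin{document}
\title{\bf Uniqueness and unstable spectrum of equivariant self-similar wave maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all smooth corotational self-similar wave maps from $d+1$ Minkowski spacetime into the $d$-sphere for $3\le d\le 6$. For $d=3$ there is exactly one such map $f_n$ with $n$ crossings of the equator, so the family constructed by Bizo\'n is complete. We prove that the eigenvalues of this map in the closed right half-plane are the gauge eigenvalue $1$ and exactly $n$ real numbers greater than $1$. For $d\ge7$ we show that there are only finitely many smooth self-similar maps, and that for $d=7,9,11$ the known explicit map is the only one.
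\end{abstract}

\section{Introduction.}
In $d\ge3$ space dimensions, wave maps into the sphere can lose regularity by shrinking self-similarly. The first example, for $d=3$, is due to Shatah~\cite{shatah}. Its profile $f_0$ was found in closed form in~\cite{ts}, and for all $d$ in~\cite{bb}. Further profiles were found numerically in~\cite{ab} and variationally in~\cite{cst}. Bizo\'n~\cite{bizon} proved by shooting that for $d=3$ and every $n$ there is at least one smooth profile $f_n$ which crosses the equator $n$ times. His argument also covers $d=5$, and Biernat, Bizo\'n and Maliborski~\cite{bbm} stated the analogous result for $d=4,6$, leaving the proof to the reader. Numerically, $f_0$ governs generic blowup and $f_1$ governs the threshold of blowup~\cite{bct,bbm}.

These results leave two questions open. The first is whether the list of profiles is complete. Shooting gives no upper bound on the number of profiles with a given number of crossings. For $d\ge7$ it is conjectured in~\cite{bbm} that $f_0$ is the only profile. The second question concerns stability. For $d=3$, Sturm--Liouville theory shows that $f_n$ has $n$ eigenvalues with ${\rm Re}\,\lambda>1$~\cite{bizon}, but it says nothing about the strip $0\le{\rm Re}\,\lambda<1$. It is conjectured in~\cite{bbm} that the strip contains no eigenvalue. To our knowledge this has been proved only for the explicit profile $f_0$~\cite{cdx,cdg}, which is also nonlinearly stable~\cite{don,dm}.

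In this paper we classify the profiles in the whole range $3\le d\le6$ in which the infinite family exists (Theorem~1). For $d=3$ we find the entire unstable spectrum of every $f_n$ (Theorem~2). For $d\ge7$ we prove finiteness, and we confirm the uniqueness conjecture for $d=7,9,11$ (Theorem~3). We do not prove that conjecture in the remaining dimensions.

As in the uniqueness theory of ground states~\cite{coffman,kwong}, we study the derivative of the solution with respect to the shooting parameter by means of Wronskians. The main step is a differential inequality for a ratio of two Wronskians. It shows that the ratio can lose no more than a fixed multiple of the dissipated energy, however often the solution oscillates. No step is computer-assisted.

\section{Preliminaries.}
For corotational maps from ${\mathbb R}^{d+1}$ into $S^d$ the polar angle $u(t,r)$ satisfies
\[
u_{tt}=u_{rr}+\frac{d-1}{r}u_r-\frac{d-1}{2r^2}\sin 2u .
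\]
The ansatz $u=f(\rho)$, $\rho=r/(T-t)$, gives
\begin{equation}\label{f}
(1-\rho^2)f_{\rho\rho}+\Big(\frac{d-1}{\rho}-2\rho\Big)f_\rho-\frac{d-1}{2\rho^2}\sin2f=0 .
\end{equation}
By a {\bf profile} we mean a solution $f\in C^\infty[0,1]$ with $f(0)=0$ and $f_\rho(0)>0$. Every nonconstant smooth solution is a profile up to the symmetries $f\to\pm f+j\pi$. (If $f(0)=\pi/2$, then $f$ is constant by (\ref{W}) below.) The explicit profile is
\[
f_0=2\arctan\big(\rho/\sqrt{d-2}\big).
\]
A {\bf crossing} is a point of $[0,1)$ at which $f=\pi/2$. Our main result is

\begin{theo}
Let $3\le d\le6$. The set of all profiles is a sequence $f_0,f_1,f_2,\dots$ whose slopes at $\rho=0$ increase strictly to infinity. For $d=3,4$ the profile $f_n$ has exactly $n$ crossings. For $d=5,6$ the profile $f_0$ has no crossing, and $f_n$ has exactly $n-1$ crossings for $n\ge1$.
\end{theo}

As in~\cite{bizon}, we use the variable $x$ defined by $z=1/\rho=\cosh x$. We put $h=\pi-2f$, and a prime denotes $d/dz$. Throughout the paper
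\begin{gather*}
p=h_x,\qquad q=h',\qquad s=\sin h,\qquad c=\cos h,\\
A=(d-2)\coth x,\qquad B=-A_x=\frac{d-2}{\sinh^2x},\qquad \om=\sinh^{2-d}x .
\end{gather*}
Equation (\ref{f}) takes the two forms
\begin{equation}\label{h}
p_x-Ap+(d-1)s=0,\qquad (z^2-1)q'-(d-3)zq+(d-1)s=0,
\end{equation}
and differentiation gives
\begin{equation}\label{q}
(z^2-1)q''-(d-5)zq'+\big((d-1)c-d+3\big)q=0 .
\end{equation}
For each $a$ there is a unique smooth local solution $f=a\rho+O(\rho^3)$, and it is analytic in $\rho$ and $a$. For $a>0$ we call the corresponding $h$ the {\bf $a$-orbit}. It exists for all $x>0$, its zeros are simple, and they are the crossings of $f$. The energy satisfies
\begin{equation}\label{W}
W=\tfrac12p^2+(d-1)(1-c),\qquad W_x=Ap^2 .
\end{equation}
Since $W(\infty)=2(d-1)$, we have $|h|<\pi$, also in the limit $x\to0$.

The next lemma describes the orbits at the light cone $x=0$. It is of a standard type; see \cite{cst} and, for the Yang--Mills equation, \cite[Appendix~A]{b26}.

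\begin{lem}\label{cone}
The pair $(h,p)$ extends continuously to $x=0$ and depends analytically on $a$, locally uniformly in $x\ge0$. Let $b=b(a)=h(0)$. If $d$ is even or $b=0$, then $h$ is analytic at $x=0$ and
\begin{equation}\label{exp}
h=H_b(x)+\Phi\,x^{d-1}+O(x^{d}),
\end{equation}
where $H_b$ is an even solution and $H_0=0$. For odd $d$, every orbit with $b=0$ is a profile. For even $d$, the orbit is jointly analytic in $(x,a)$ near $x=0$, and it is a profile if and only if $\Phi(a)=0$.
\end{lem}
\pf Integrating $(\om p)_x=-(d-1)\om s$ from a point $x_0$ towards $0$ gives a Volterra system for $(h,p)$. Its kernel $\om(x')/\om(x)$, $x\le x'$, is at most $1$. This proves the first claim.

For a power series solution, $j(j-d+1)h_j$ is determined by the earlier coefficients. At $j=d-1$ this expression vanishes if $b=0$, and also, by parity, if $d$ is even. We obtain series of the form (\ref{exp}) with $\Phi$ free. By the usual majorant argument they converge and are analytic in the parameters. They are even in $x$ exactly when $d$ is odd or $\Phi=0$.

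For a given orbit, $\delta=h-H_b$ vanishes at $0$ and satisfies $(\om\delta_x)_x=O(\om\delta)$. Iterating the integral form of this equation shows that $\om\delta_x$ has a finite limit, which we call $(d-1)\Phi$. Gronwall's inequality then identifies $h$ with the series having these parameters. Finally, for even $d$ the Wronskian of $\partial_bh$ and $\partial_\Phi h$ is $(d-1)/\om\ne0$. Hence $(b,\Phi)$ is an analytic function of the data at $x_0$. \done

We also need the limit $a\to\infty$. The functions $f(\rho/a)$ converge in $C^1_{loc}$ to a solution of (\ref{h}) with $A$ replaced by $d-2$. This is a damped pendulum, and it tends to $h=0$. For $d\le6$ we have $(d-2)^2<4(d-1)$, so the approach is oscillatory. Thus for $d\le 6$ the number $N(a)$ of zeros of the $a$-orbit in $x>0$ tends to infinity with $a$.

\section{Proof of Theorem 1}
We follow an orbit from $x=\infty$ towards $x=0$. Let $x_1$ be its largest zero. The {\bf first arch} is the interval $x\ge x_1$, or all of $x>0$ if there is no zero. We use the constants
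\[
\begin{array}{|c|c|c|c|c|}\hline
d&3&4&5&6\\ \hline
\epsilon&2/5&2/3&5/6&19/20\\
\bar p=2(1-\epsilon)&6/5&2/3&1/3&1/10\\
c_d&3/4&25/27&71/72&999/1000\\ \hline
\end{array}
\]
and we set $\epsilon=1$ for $d\ge7$.

\begin{lem}\label{amp}
On the first arch,
\[
0<p\le P(h):=2(1-\epsilon\tau)\sin f,\qquad \tau=\tan^2(f/2).
\]
If $d\le6$ and $h$ has a zero, then $2W\le\bar p^{\,2}$ and $c\ge c_d$ on $(0,x_1]$. At the points of this interval where $ps>0$, we have $p^2\le1$ if $d=3$, and $p^2\le1/320$ if $d=6$.
\end{lem}
\pf On the first arch $\om p=(d-1)\int_x^\infty\om s>0$. Further,
\[
(p-P)_x=(A-P_h)(p-P)+\big[(A-P_h)P-(d-1)s\big].
\]
Since $A>d-2$ and $P\ge0$, the square bracket is at least
\[
\frac{2\tau\sin f}{1+\tau}\Big(2(d-2)-(d+2)\epsilon-\epsilon(d-2-3\epsilon)\tau+\epsilon^2\tau^2\Big).
\]
The last factor is $(2\tau+4\tau^2)/25$ for $d=3$ and $4\tau^2/9$ for $d=4$. It has negative discriminant for $d=5,6$, and it equals $(1-\tau)(d-6-\tau)$ for $d\ge7$. So the bracket is nonnegative for $0\le\tau\le1$. As $x\to\infty$ we have $p-P\to0$ and $A-P_h\to d-1>0$. Hence $p\le P$.

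In particular $p(x_1)\le\bar p$, and (\ref{W}) gives $2W\le\bar p^{\,2}$ on $(0,x_1]$. For $d=4,5,6$ this yields $c\ge c_d$. Between $x_1$ and the next critical point of $h$ we have $h<0<p$, and
\[
\big(p-(d-2)h\big)^2+2(d-1)(1-c)
\]
is nondecreasing in $x$. On this interval, therefore, $(d-2)^2h^2+2(d-1)(1-c)\le\bar p^{\,2}$. This gives $c\ge3/4$ for $d=3$ and $|h|\le1/40$ for $d=6$. Beyond the critical point, $W$ is at most its value at that point. All points with $ps>0$ lie there, and the remaining claims follow. \done

Let $v=\partial_af=-\frac12\partial_ah$ and $L=\partial_x^2-A\partial_x+(d-1)c$. Then
\[
Lv=0,\qquad Ls=-p^2s,\qquad Lp=-Bp .
\]
The Wronskians
\[
I=\om(vs_x-v_xs),\qquad K=\om(vp_x-v_xp)
\]
vanish at infinity and satisfy
\begin{equation}\label{IK}
I_x=-\om p^2sv,\qquad K_x=-\om Bpv,\qquad \om Dv=Ip-Ks,
\end{equation}
where
\begin{equation}\label{D}
D=cp^2-Aps+(d-1)s^2,\qquad\mbox{and}\qquad D\ge\Big(d-1-\frac{A^2}{4c}\Big)s^2\quad\mbox{if }c>0 .
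\end{equation}
Replacing $(h,v)$ by $(-h,-v)$ does not change $I$, $K$ or $D$. We use this to make $h$ positive near $x=0$ when convenient. We write
\[
\xi=K/I,\qquad \theta=A/\xi .
\]

\begin{lem}\label{arch}
On the first arch $v$, $I$ and $K$ are positive. If $h$ has a zero, then $\theta(x_1)>1$. If $h>0$ on $[0,\infty)$, then $\partial_ab<0$.
\end{lem}
\pf As long as $v>0$, (\ref{IK}) gives $K>0$, so $v/p$ is decreasing in $x$. Hence $v\ge p/(2a)>0$ on the whole arch, and then $I>0$. Next,
\[
\big[\om^2(pv_x+(d-1)sv)\big]_x=-2(d-1)A\om^2sv<0
\]
in the interior of the arch. Thus $v_x(x_1)>0$ and $\theta(x_1)=Av/(Av-v_x)>1$. Finally, $(v/s)_x=-I/(\om s^2)$, which gives $v(0)>0$ when $h>0$ on $[0,\infty)$. \done

The following lemma carries these signs through all later oscillations.

\begin{lem}\label{key}
Let $d\le6$, and suppose that $D\ge ms^2$ on $[x_0,x_1]$, where
\[
0<m\le d-1,\qquad mc_d\le(d-2)^2,\qquad \theta_0:=c_d-\frac{\bar p^{\,2}}{2m}>0 .
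\]
Then $I>0$, $K>0$ and $\theta\ge\theta_0$ on $[x_0,x_1]$.
\end{lem}
\pf Note that $D>0$, since $D=cp^2$ at the zeros of $h$. As long as $I>0$, (\ref{IK}) gives
\begin{equation}\label{ric}
\xi_x=-\frac{p(p-\xi s)(B-\xi ps)}{D},\qquad (\log I)_x=-\frac{p^2s(p-\xi s)}{D}.
\end{equation}
The first equation has the form $\xi_x=-Bp^2/D+O(\xi)$, so $\xi$ stays positive as $x$ decreases. In terms of $\theta$ it reads
\[
D\theta_x=-\frac{B\theta}{A}\big[(c-\theta)p^2+(d-1)s^2\big]+p^2(As^2-\theta ps).
\]
Suppose that $\theta\le c_d$ at some point. Then the square bracket is nonnegative. We also have $As^2-\theta ps\le AD/m$. For $ps\ge0$ this follows from $D\ge ms^2$. For $ps<0$ it follows from $D\ge A|ps|+(d-1)s^2$ and the conditions on $m$. Hence
\[
\theta_x\le Ap^2/m=W_x/m\qquad\mbox{wherever }\theta\le c_d .
\]
Since $\theta(x_1)>1$, we conclude that $\theta\ge c_d-W(x_1)/m\ge\theta_0$. So $\xi$ is bounded, and by the second equation in (\ref{ric}) $I$ cannot reach zero. \done

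\begin{lem}\label{dir}
Let $d\le6$ and $b(a)=0$. Then $I>0$ on $(0,\infty)$ and $\Phi\,\partial_ab<0$.
\end{lem}
\pf By (\ref{exp}), $I(0^+)=(d-1)\Phi\,v(0)=-\frac12(d-1)\Phi\,\partial_ab$. If $h$ has no zero in $x>0$, then $I$ is positive and decreasing, and we are done. Otherwise we verify the hypothesis of Lemma~\ref{key} on all of $(0,x_1]$. Take $h>0$ near $x=0$ and put $R=p/s$.

Let $d=3$. The function $Y=(z-1)(7-z)/(z+2)$ satisfies
\[
(z^2-1)Y''+2Y=-2(z-1)^4/(z+2)^3 .
\]
Since $\sin h\le h$, the Wronskian $Yh'-Y'h$ increases from $0$ as long as $h$ and $Y$ are positive. Therefore
\begin{equation}\label{seven}
h/Y\mbox{ is increasing on }(1,7),\qquad h>0\mbox{ on }(1,7].
\end{equation}
For $z\le7/5$ this gives $h'/h\ge Y'/Y\ge\frac1{z-1}-\frac12$, and so
\[
R\ge \frac{(z+1)(3-z)}{2z}A\ge\frac43A .
\]
Thus $cR\ge A$ and $D\ge2s^2$ there. For $z\ge7/5$ we have $A^2\le49/24$, and (\ref{D}) gives $D\ge1.3s^2$. Lemma~\ref{key} applies with $m=1.3$ and $\theta_0>0.19$.

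Let $d=4,5,6$ and $m=0.3$, so that $\theta_0>0.18$. Where $B\le2m+\bar p^{\,2}$ we have
\[
A^2=(d-2)^2+(d-2)B\le4c_d(d-1-m),
\]
and (\ref{D}) gives $D\ge ms^2$. The remaining points form an interval adjacent to $x=0$. There we consider $M=D/s^2=-R_x$. It tends to $+\infty$ at $x=0$ and at the zeros of $h$, and
\[
M_x=(A-2cR)M+R(B-p^2).
\]
At a point where $M=m$ we have $R>0$, because $m<d-1$. So $M_x\ge R(B-p^2-2m)>0$ at such a point, and $M$ cannot descend to $m$.

In all cases $I>0$ and $\theta\ge\theta_0$ on $(0,x_1]$. Near $x=0$ we have $ps>0$, so (\ref{ric}) gives $(\log I)_x\le Ap^2/(m\theta_0)$. This bound is integrable, and hence $I(0^+)>0$. \done

\begin{prop}\label{count}
Let $d\le6$. The zeros of $b(a)$ form a sequence $a_0^*<a_1^*<\cdots$ tending to infinity. We have $N(a_j^*)=j$ and $(-1)^j\Phi(a_j^*)>0$. On $J_j=(a_{j-1}^*,a_j^*)$, where $a_{-1}^*=0$, we have $N=j$ and $(-1)^jb>0$.
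\end{prop}
\pf An orbit has at most one zero in $(0,\delta]$ if $(d-1)\delta^2<1$. Indeed, between two such zeros $|h|$ would have a maximum $h_m$, and to the left of it $|p|\le(d-1)\delta h_m$ up to the first zero. This would give $h_m\le(d-1)\delta^2h_m$.

Since zeros are simple, $N$ is therefore locally constant where $b\ne0$. At a zero $a^*$ of $b$, Lemma~\ref{dir} shows that $b$ has the sign of $\Phi(a^*)$ just below $a^*$ and the opposite sign just above. So $N=N(a^*)$ just below $a^*$, and $N=N(a^*)+1$ just above. For small $a$ we have $N=0$ and $b>0$, while $N\to\infty$ as $a\to\infty$. The claims follow. \done

This proves Theorem~1 in odd dimensions. For $d=3$, equation (\ref{h}) at $z=1$ shows that a profile has $\sin b=0$, that is, $b=0$. By Lemma~\ref{cone} the profiles are exactly the $a_j^*$-orbits.

For $d=5$, equations (\ref{h}) and (\ref{q}) at $z=1$ give $(2\cos b-1)\sin b=0$. If $\cos b=1/2$, then $a\in J_0$ by Lemma~\ref{amp}. On $J_0$ the function $b$ is positive and strictly decreasing, so there is only one such orbit, namely $f_0$. The other profiles are the $a_j^*$-orbits.

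In even dimensions we have to count the zeros of $\Phi$. We use the following consequence of (\ref{IK}). Let $s>0$ and $p\ge0$ on $[x,x_*]$, and let $I,K,D>0$ at $x_*$. Then $v/s\ge-\xi I/(\om D)$ at $x_*$, and $v/s$ grows as $x$ decreases for as long as $I>0$. Hence
\begin{equation}\label{loss}
I(x)\ge(1-\ell)\,I(x_*)\quad\mbox{provided that}\quad
\ell:=\frac{\xi}{\om D}\Big|_{x_*}\int_x^{x_*}\om p^2s^2\,dx<1 .
\end{equation}

\begin{lem}\label{even}
Let $\Phi(a)=0$, and let either $d=4$, or $d=6$ and $\cos b\ge4/5$. Then $b\,\partial_a\Phi>0$.
\end{lem}
\pf We have $b\ne0$, and we may take $b>0$. A subscript $0$ denotes the value at the light cone.

{\em Let $d=4$.} Expansion (\ref{exp}) gives $I(0^+)=\frac32\,\partial_a\Phi\,\sin b$, so we must show that $I(0^+)>0$. If $h$ has no zero, this follows from Lemma~\ref{arch}. Otherwise (\ref{q}) reads
\[
q_{xx}+(3c-1)q=0,\qquad q_0>0,\qquad q_x(0)=0,
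\]
with $16/9\le3c-1\le2$ on $[0,x_1]$. The first zero $x_*$ of $q$ satisfies $\pi/\sqrt8\le x_*<x_1$. So $A\le2.49$ on $[x_*,x_1]$, and Lemma~\ref{key} applies with $m=1.3$. It gives $\theta_0>0.75$ and $\xi(x_*)<3.4$.

At $x_*$ we have $D=3s^2$ and $q_x^2=9\om s^2$. Integrating the equation for $q$, once as it stands and once multiplied by $q_x$, we get
\[
\int_0^{x_*}q\,dx\le\tfrac9{16}|q_x(x_*)|,\qquad \max_{[0,x_*]}q\le\tfrac34|q_x(x_*)| .
\]
Since $\om p^2=q^2$ and $s\le s(x_*)$ on $[0,x_*]$, it follows that
\[
\ell\le\tfrac{81}{64}\,\xi(x_*)\,s(x_*)^2\le\tfrac{81}{64}\cdot3.4\cdot\tfrac{104}{729}<1 .
\]
By (\ref{loss}), $I(0^+)>0$.

{\em Let $d=6$.} The function $y=q'$ satisfies
\begin{equation}\label{y}
y_{xx}+(5c-4)y=5sq^2,\qquad y_x(0)=0,
\end{equation}
with $q_0=\frac53\sin b$ and $y_0=(5\cos b-3)q_0\ge q_0$. While $y>0$ we have $y_{xx}+y\ge0$, so $y\ge y_0\cos x$ on $[0,\pi/2]$. Thus $q$ and $h$ increase there, and at $x=\pi/2$ we have $q\ge q_0+0.65y_0$. Lemma~\ref{amp} gives $|p|\le2$, so $q<0.87$ at this point. It follows that $\sin b<1/3$ and $y_0\ge1.7q_0$. For $z\le3/2$ we then have $h<\pi/2$, $\cos x\ge0.57$ and
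\[
q\ge q_0\big(1+0.9(z-1)\big).
\]

Let $\tilde v=\partial_bH_b$ and $\tilde y=\tilde v''$. Then $L\tilde v=0$, and differentiating (\ref{y}) with respect to $b$ gives
\[
\tilde y_{xx}+(5c-4)\tilde y=5sy\tilde v+5cq^2\tilde v+10sq\tilde v' .
\]
The initial values are $\tilde v_0=1$, $\tilde v'_0=\frac53\cos b$, $\tilde y_0=\frac53(5\cos2b-3\cos b)>0$ and $\tilde y_x(0)=0$. The same comparison shows that $\tilde y>0$ for $z\le3/2$. Hence $\tilde v\ge1+1.5(z-1)$ there.

Put $\tilde I=\om(\tilde vs_x-\tilde v_xs)$ and $G=q^2s\tilde v$. Then
\[
\tilde I=G_0\coth x-\int_1^z\frac{G-G_0}{(z^2-1)^{3/2}}\,dz ,
\]
because both sides are odd in $x$ and have the same derivative. Consequently
\begin{equation}\label{gam}
G\ge G_0\big(1+\gamma(z-1)\big)\mbox{ on }[1,z]\quad\Longrightarrow\quad \tilde I\le G_0\,\frac{z-\gamma(z-1)}{\sinh x},
\end{equation}
and the same holds with both inequalities reversed. The bounds above allow $\gamma=3.3$ for $z\le3/2$. So $\tilde I$, which is positive near $z=1$, has a first zero $z_e=\cosh x_e<3/2$.

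The Wronskian $\om(v\tilde v_x-v_x\tilde v)$ is constant. By (\ref{exp}) it equals $\frac52\partial_a\Phi$, and therefore
\[
\tfrac52\,s\,\partial_a\Phi=I\tilde v-\tilde Iv .
\]
It remains to show that $I(x_e)>0$. If $h$ has no zero, this is Lemma~\ref{arch}.

Suppose that $h$ has a zero, so that $x_1>\pi/2$ and $c\ge c_6$ on $[0,x_1]$. We first show that $z_e>1.05$. For $z\le1.05$, equation (\ref{y}) gives $y\le y_0+\frac52sq^2x^2\le2.3q$, and hence $q/s\le1.9$. While $\tilde I\ge0$ we have $\tilde v'/\tilde v\le s'/s$, so $G'/G\le2y/q+2q/s\le9$. Then $G\le G_0(1+12(z-1))$, and the reverse form of (\ref{gam}) keeps $\tilde I$ positive up to $z=1.05$. Thus $\coth x_e<3.3$.

On $[\pi/2,x_1]$ we have $A\le4.362$. Lemma~\ref{key} applies with $m=0.23$ and gives $\xi(\pi/2)<4.5$. We use (\ref{loss}) with $x_*=\pi/2$. Here $\om p^2=q^2/\sinh^2x$, and $q$ and $s$ are increasing. By Lemma~\ref{amp},
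\[
\ell\le\frac{4.5}{0.23}\,\big(p^2\sinh^2x\big)\Big|_{\pi/2}(\coth x_e-1)\le20\cdot\frac{5.3}{320}\cdot2.3<1 .
\]
Hence $I(x_e)>0$. \done

\begin{lem}\label{six}
Let $d=6$, $a\in J_0$ and $\cos b<4/5$. If $a\ne1$, then $\Phi(a)\ne0$. If $a>1$, then $\Phi(a)<0$.
\end{lem}
\pf Here $q>0$, $s>0$ and $c<4/5$ for all $z>1$. From (\ref{h}) and (\ref{q}),
\begin{align*}
\big[(z^2-1)^{-1/2}(zq'-q)\big]'&=(z^2-1)^{-3/2}z(4-5c)q>0,\\
\big[(z^2-1)^{-5/2}(zq-s)\big]'&=-(z^2-1)^{-5/2}q\Big(\frac{z^2+1}{z^2-1}+c\Big)<0 .
\end{align*}
Both square brackets vanish at infinity, so $zq'<q$ and $s<zq$. Put $w=z^2$, $Q=1/q$ and $\eta=Q_w/Q$. Equation (\ref{h}) becomes $5s=zq(3+2(w-1)\eta)$. The inequalities $zq'<q$, $s<zq$ and $s>0$ now say that
\begin{equation}\label{pos}
1+2w\eta>0,\qquad 1-(w-1)\eta>0,\qquad 3+2(w-1)\eta>0 .
\end{equation}
Equation (\ref{q}) and its derivative read
\begin{equation}\label{qw}
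\begin{split}
4w(w-1)q_{ww}-2q_w+(5c-3)q&=0,\\
4w(w-1)q_{www}+(8w-6)q_{ww}+(5c-3)q_w&=\frac{5sq^2}{2z}.
\end{split}
\end{equation}
Let $F=4Q-(4w+1)Q_w$, so that $F_w=-(4w+1)Q_{ww}$. At a point where $Q_{ww}=0$, the first equation gives $5c=3-2\eta-8w(w-1)\eta^2$. In the second we substitute
\[
\frac{5sq}{2z}=\frac{25(1-c^2)}{2w(3+2(w-1)\eta)} .
\]
The result factorizes as
\begin{equation}\label{fac}
2w^2(w-1)\big(3+2(w-1)\eta\big)Q_{www}=-F\,(1+2w\eta)\big(1-(w-1)\eta\big).
\end{equation}

As $w\to\infty$,
\[
2aQ=w+\frac{5a^2-3}{8}+\frac{3(a^4-1)}{64w}+O(w^{-2}).
\]
So for large $w$ both $F$ and $Q_{ww}$ have the sign of $a-1$. As $w$ decreases, $|F|$ grows for as long as $Q_{ww}$ keeps this sign. By (\ref{pos}) and (\ref{fac}), $Q_{ww}$ cannot reach zero. Hence $F$ and $Q_{ww}$ have the sign of $a-1$ for all $w>1$, and $F$ stays away from zero.

If $\Phi=0$, we can evaluate (\ref{qw}) at $w=1$, where $q=\frac53s$. This gives
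\[
\frac FQ=\frac{25c-7}{2},\qquad \frac{Q_{ww}}Q=\frac{(25c-7)(5c-4)}{6}.
\]
These have opposite signs, which is a contradiction. So $\Phi\ne0$, and (\ref{exp}) gives $Q_{ww}\sim-15\Phi/(4q^2x)$ as $x\to0$. For $a>1$ this forces $\Phi<0$. \done

We can now finish the proof of Theorem~1 for $d=4,6$. Let $j\ge1$. By Proposition~\ref{count}, $(-1)^j\Phi$ is negative at the left end of $J_j$ and positive at the right end. By Lemmas~\ref{amp} and~\ref{even}, its derivative is positive at every zero. So $J_j$ contains exactly one profile.

For $d=4$ the same argument shows that $J_0$ contains at most one profile, and $f_0$ lies in $J_0$.

For $d=6$ the function $b$ decreases on $J_0$ from $\pi$ to $0$. Let $\hat a\in J_0$ be the point where $\cos b=4/5$. The profile $f_0$ has $a=1$ and $\cos b=7/25$, so $\hat a>1$. By Lemma~\ref{six}, $f_0$ is the only profile with $a<\hat a$, and $\Phi(\hat a)\le0$. Since $\Phi(a_0^*)>0$, Lemma~\ref{even} shows that $[\hat a,a_0^*)$ contains exactly one profile. This completes the proof. \done

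\section{Stability}
In this section $d=3$. We linearize about $f_n$ with a perturbation $(T-t)^{-\lambda}V(\rho)$ and obtain
\begin{equation}\label{mode}
(1-\rho^2)V_{\rho\rho}+\Big(\frac2\rho-2(\lambda+1)\rho\Big)V_\rho-\lambda(\lambda+1)V-\frac{2\cos2f_n}{\rho^2}V=0 .
\end{equation}
As in~\cite{bbm}, $\lambda$ is an {\bf eigenvalue} if (\ref{mode}) has a nonzero solution in $C^\infty[0,1]$. Shifting the blowup time gives the gauge eigenvalue $\lambda=1$, with $V=\rho\,\partial_\rho f_n$.

\begin{theo}
Let $d=3$ and $n\ge0$. The eigenvalues of $f_n$ with ${\rm Re}\,\lambda\ge0$ are $\lambda=1$ and exactly $n$ real numbers greater than $1$.
\end{theo}

For $n=0$ this is the theorem of Costin, Donninger and Xia~\cite{cdx}, so we assume $n\ge1$. Put
\[
\rho=\tanh\sigma,\qquad \nu=\lambda-1,\qquad \psi=\rho(1-\rho^2)^{\nu/2}V .
\]
Then $z=\coth\sigma$, and (\ref{mode}) becomes
\begin{equation}\label{schr}
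\psi_{\sigma\sigma}=({\cal V}+\nu^2)\psi,\qquad {\cal V}=-\frac{2\cos h}{\sinh^2\sigma}.
\end{equation}
Let $\psi^0\sim\sigma^2$ be the solution regular at $\sigma=0$. For ${\rm Re}\,\nu\ge-1$ and $\nu\ne-1$, smoothness of $V$ at $\rho=1$ selects the multiples of
\begin{equation}\label{jost}
\psi^\infty=e^{-\nu\sigma}\Big(1-\frac{2}{1+\nu}e^{-2\sigma}+\cdots\Big).
\end{equation}
Both solutions are analytic in $\nu$, and the eigenvalues are the zeros of
\[
\Delta(\nu)=\psi^0_\sigma\psi^\infty-\psi^0\psi^\infty_\sigma .
\]

For ${\rm Re}\,\nu>0$ we recall the argument of~\cite{bizon}. The problem is then self-adjoint in $L^2(0,\infty)$, so $\nu$ is real. At $\nu=0$ the solution $\psi^0$ is a multiple of $q$. Since $hh''\le0$, it has one zero between consecutive zeros of $h$ in $z\ge1$, and so $n$ zeros in all. By the oscillation theorem there are exactly $n$ eigenvalues $\lambda>1$.

For $\lambda=0$, equation (\ref{mode}) at $\rho=1$ requires $V(1)=0$. The solution regular at the origin is $v$, which does not vanish at the light cone by Lemma~\ref{dir}. So $0$ is not an eigenvalue.

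It remains to treat $\nu=-\alpha+i\beta$ with $0\le\alpha\le1$ and $\nu\ne-1$. For a solution of (\ref{schr}) with $\beta\ne0$ define
\[
\phi=\psi_\sigma+\nu\psi,\qquad
{\cal J}=-\frac{{\rm Im}(\psi_\sigma\bar\psi)}{\beta}=|\psi|^2-\frac{{\rm Im}(\phi\bar\psi)}{\beta}.
\]
For $\psi=\psi^0$ or $\psi^\infty$, the quantity ${\cal J}$ extends continuously to real $\nu$ as $\psi_\sigma\partial_\nu\psi-\psi\,\partial_\nu\psi_\sigma$. Let $\sigma_1$ correspond to $x_1$, and put
\[
\G[\psi]=\mu\big(|\phi|^2-{\cal V}|\psi|^2\big)-{\cal J},\qquad
\mu=\begin{cases}\frac12\sinh^2\sigma,&\sigma\le\sigma_1,\\ \frac12\sinh^2\sigma/\cos h,&\sigma\ge\sigma_1.\end{cases}
\]
For $\sigma\ge\sigma_1$ this is a flux for the differentiated mode equation. Differentiation is a familiar way to reach further into the spectral plane; compare~\cite{warnick}.

\begin{lem}\label{flux}
At $\sigma=\sigma_1$ we have $\G[\psi^0]>0\ge\G[\psi^\infty]$.
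\end{lem}
\pf We prove both estimates for $\beta\neq0$. The real case follows by letting $\beta\to0$, since the lower bound obtained for $\G[\psi^0]$ stays positive in the limit. We have
\[
\phi_\sigma=\nu\phi+{\cal V}\psi,\qquad \psi_\sigma=\phi-\nu\psi,\qquad {\cal J}_\sigma=2\alpha|\psi|^2 .
\]
With $\zeta=1+\mu{\cal V}$ these give an identity in which $\beta$ does not appear:
\begin{equation}\label{Gs}
\G_\sigma=(\mu_\sigma-2\alpha\mu)|\phi|^2-(\zeta_\sigma+2\alpha\zeta)|\psi|^2 .
\end{equation}

For $\sigma\ge\sigma_1$ we have $\zeta=0$ and $\mu_\sigma/\mu=2z-(z^2-1)q\tan h$. So $\G$ is nondecreasing there if
\[
(z+1)q\tan h\le2 .
\]
This needs checking only where $ps>0$. For $z\ge3/2$, Lemma~\ref{amp} bounds the left side by $\sqrt5\,|p\tan h|\le\sqrt{35}/3<2$. Next, (\ref{seven}) gives
\[
|q(1)|\le\frac{2|h(3)|}{Y(3)}\le\frac54\arccos\frac34<1,
\]
where the arguments are values of $z$. By concavity $|q|\le1$ and $|h|\le1/2$ for $z\le3/2$, so the inequality holds there too. From (\ref{jost}), as $\sigma\to\infty$,
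\[
\G[\psi^\infty]=-\frac{2+o(1)}{|1+\nu|^2}\,e^{2(\alpha-1)\sigma}<0 .
\]
Hence $\G[\psi^\infty]<0$ at $\sigma_1$.

Now let $\psi=\psi^0$ and $\sigma\le\sigma_1$. By (\ref{seven}), $\sigma_1<{\rm artanh}\frac17<0.144$. Here $\zeta=1-\cos h$ decreases from $2$ to $0$, and
\[
\mu_\sigma-2\alpha\mu\ge\tfrac12(1-e^{-2\sigma})\ge\tfrac56\sigma .
\]
Put $E^2=\int_0^{\sigma_1}\sigma|\phi|^2d\sigma$. Since $\G(0)=0$, integrating (\ref{Gs}) and using Fubini's theorem gives
\[
\G(\sigma_1)\ge\int_0^{\sigma_1}(-\zeta_\sigma)\Big[\tfrac5{12}E^2+|\psi(\sigma)|^2-2\int_0^\sigma|\psi|^2\Big]d\sigma .
\]
Because $\alpha\ge0$, we have $|\psi|_\sigma\ge-|\phi|$. So for $\sigma'<\sigma$,
\[
|\psi(\sigma')|\le|\psi(\sigma)|+E\sqrt{\log(\sigma/\sigma')} .
\]
It follows that
\[
2\int_0^\sigma|\psi|^2\le2\sigma\big(|\psi(\sigma)|+E\big)^2\le\tfrac{34}{5}\,\sigma\Big(|\psi(\sigma)|^2+\tfrac5{12}E^2\Big).
\]
As $\frac{34}5\sigma_1<0.98$, we get $\G(\sigma_1)\ge E^2/60>0$. \done

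For $\beta\ne0$, $\G$ is a Hermitian form in $\psi$. By Lemma~\ref{flux}, $\psi^0$ and $\psi^\infty$ cannot be proportional, so there is no nonreal eigenvalue in the strip.

Finally let $\nu\in(-1,0]$ be a zero of $\Delta$, and write $\psi^0=\gamma\psi^\infty$. Lemma~\ref{flux} gives, at $\sigma_1$,
\[
\gamma\,\partial_\nu\Delta=\gamma^2{\cal J}[\psi^\infty]-{\cal J}[\psi^0]=\G[\psi^0]-\gamma^2\G[\psi^\infty]>0 .
\]
The sign of $\gamma$ is determined by the number of zeros of $\psi^0$. This number is nonincreasing in $\nu^2$, and it equals $n$ at $\nu=0$. At $\nu=-1$ it is the number of zeros of $v$. By Lemma~\ref{dir}, $v$ alternates in sign at the $n+1$ zeros of $h$ in $x\ge0$, so it has at least $n$ zeros. Therefore $\psi^0$ has exactly $n$ zeros for all $\nu\in[-1,0]$.

Thus $(-1)^n\partial_\nu\Delta>0$ at every zero of $\Delta$ in $(-1,0]$, and there can be only one such zero. It is the gauge value $\nu=0$. This proves Theorem~2. \done

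In particular $f_1$ has exactly one unstable mode apart from the gauge mode. This is the spectral property required of a threshold solution. We do not treat the nonlinear stability problem, or the spectrum for $d=4,5,6$.

\section{Higher dimensions}
For $d\ge7$ the orbits no longer oscillate, and the infinite family disappears.

\begin{theo}
For every $d\ge7$ there are only finitely many profiles, and they satisfy $f<\pi/2$ on $[0,1]$. For $d=7,9,11$ the only profile is $f_0$.
\end{theo}
\pf For $\epsilon=1$ we have $P(h)=2h+O(h^2)$. So Lemma~\ref{amp} gives $0<p\le Ch$, and $h$ stays positive on $[0,\infty)$. By Lemma~\ref{arch} and the limit described in Section~2, $b(a)$ decreases strictly from $\pi$ to $0$.

Let $d=2k+1$. We use the resonance condition at the light cone~\cite{cst}, as was done for the Yang--Mills equation in~\cite{bgw}. For a profile, write $U=2k(1-c)$ and $w=z^2$, and expand
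\[
U=\sum_jU_j(w-1)^j,\qquad q=q_0\sum_jy_j(w-1)^j,\qquad y_0=1 .
\]
Equations (\ref{h}) and (\ref{q}) give $q_0^2=U_0(4k-U_0)/(2k-2)^2$ and
\begin{gather*}
(j+1)U_{j+1}=\Big(k-1-\frac j2\Big)q_0^2\sum_{i=0}^jy_iy_{j-i},\\
4(j+1)(k-2-j)y_{j+1}+\big(j(4k-6-4j)-2\big)y_j+\sum_{i=0}^jU_iy_{j-i}=0 .
\end{gather*}
At $j=k-2$ the last relation is a polynomial equation for $U_0$. The polynomial does not vanish at $U_0=4k$. Indeed $q_0=0$ there, and it reduces to a nonzero multiple of the product of the positive numbers $j(4k-6-4j)-2+4k$, $0\le j\le k-2$. Since $U_0\in(0,4k)$ determines $a$, there are finitely many profiles. Up to constant factors the polynomials are
\begin{align*}
d=7:&\quad U_0(3U_0-16),\\
d=9:&\quad (U_0-9)(13U_0^2-6U_0+8),\\
d=11:&\quad (5U_0-64)(43U_0^3-56U_0^2+32U_0+320).
\end{align*}
Each has exactly one positive root, and this root belongs to $f_0$.

Let $d\ge8$ be even. Since $\Phi$ is analytic, it suffices to exclude sequences of profiles with $b\to0$ or $b\to\pi$. Along such a sequence $h/b$, respectively $(\pi-h)/(\pi-b)$, converges in $C^1_{loc}$ to the solution of
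\[
(z^2-1)H''-(d-3)zH'\pm(d-1)H=0
\]
which is analytic at $z=1$ and equals $1$ there. The upper sign belongs to $b\to0$. This solution is
\[
H={}_2F_1\Big(-\mu_1,-\mu_2;\frac{3-d}2;\frac{1-z}2\Big),\qquad \mu_i^2-(d-2)\mu_i\pm(d-1)=0,\quad\mu_1<\mu_2 .
\]
For the upper sign $1<\mu_1<2$ and $\mu_2>3$. For the lower sign $\mu_1=-1$ and $\mu_2=d-1$. As $z\to\infty$, the coefficient of $(z/2)^{\mu_2}$ in $H$ is
\[
\frac{\Gamma(\frac{3-d}2)\,\Gamma(\mu_2-\mu_1)}{\Gamma(-\mu_1)\,\Gamma(\frac{3-d}2+\mu_2)}\ne0 .
\]
But the bounds $0<p\le P(h)$ pass to the limit. They give $0\le H_x\le2H$ in the first case and $0\le H\le1$ in the second. In both cases $H=O(z^2)$, which is a contradiction. \done

Theorems~1 and~3 show that there are infinitely many profiles exactly when $3\le d\le6$. They give the complete list for $3\le d\le7$ and for $d=9,11$. The uniqueness of $f_0$ conjectured in~\cite{bbm} is left open here for $d=8,10$ and $d\ge12$.

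\end{document}
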